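\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\Cone{\mathrm{Cone}}
\newcommand\GD{G^{\mathrm{D}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof of the Almost Optimal Bound on the Number of
Intersections of Two Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How often can the boundaries of a simple $m$-gon and a simple $n$-gon in
general position cross when $m$ and $n$ are both odd? Ackerman, Keszegh, and
Rote proved the upper bound $mn-(m+n)+C$ for an absolute constant $C$, and the
best value is now known to be $C=3$. The existing proofs rest on a structure
lemma about eight polygon sides, followed by Ramsey-type arguments, a computer
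search, or an analysis of how the components of an auxiliary graph are linked.
We give a short, self-contained proof of the Ackerman--Keszegh--Rote theorem
that needs none of these and has no case analysis. It yields $C=42$, and one
more paragraph lowers this to $C=11$.
\end{abstract}

\section{Introduction}

The complexity of the union of two polygons is governed by the number of points
where their boundaries cross. Let $P$ be a simple $m$-gon and $Q$ a simple
$n$-gon. As in~\cite{AKR}, the polygons are in general position throughout; all
we need is that no three of the $m+n$ vertices are collinear. How large can the
number of crossings be?

Dillencourt, Mount, and Saalfeld~\cite{DMS} raised this question in 1993. They
showed that the maximum is $mn$ when $m$ and $n$ are even, and $mn-m$ when $m$
is even and $n$ is odd. For two odd polygons they gave examples with
$mn-(m+n)+3$ crossings, but their argument for a matching upper bound was
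flawed. \v{C}ern\'y, K\'ara, Kr\'al', Podbrdsk\'y, Sot\'akov\'a, and
\v{S}\'amal~\cite{czechs} obtained the bound $mn-m-\lceil n/6\rceil$ for
$m\ge n\ge 7$. In 2020, Ackerman, Keszegh, and Rote came within an additive
constant of the examples:

\begin{theorem}[\cite{AKR}]\label{thm:main}
For some absolute constant $C$ and all odd $m,n\ge3$, every simple $m$-gon $P$
and simple $n$-gon $Q$ have at least $m+n-C$ disjoint pairs of sides, one side
from each polygon. In particular, their boundaries cross at most $mn-(m+n)+C$
times.
\end{theorem}

Their constant is about $2^{2^{67}}$. In 2026, Seo~\cite{Seo} and
Ackerman~\cite{Ackerman} reached the optimal value $C=3$, the former with a SAT
solver and the latter with an argument that can be checked by hand.
Bakaev~\cite{Bakaev} extended this to pseudolinear polygons. All these proofs
use the \emph{eight-side lemma} \cite[Lemma~7]{AKR}, which was first proved by
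going through twelve cases. The simplest earlier route to
Theorem~\ref{thm:main} that we know of combines Bakaev's topological proof of
that lemma \cite[Section~2]{Bakaev} with Ackerman's counting argument for
$C=11$ \cite[Section~3]{Ackerman}.

We give a simpler proof, with $C=42$. The only result it quotes is Mantel's
theorem on triangle-free graphs. An optional refinement in
Section~\ref{sec:eleven} gives $C=11$. We do not recover the optimal constant.

\section{Overview of the Proof}

The proof has three steps. First, looking at one polygon from a vertex of the
other, we use the odd parity to find \emph{gadgets}, small configurations of
four sides (Lemma~\ref{lem:parity}). Next we show that among any three gadgets,
some two fail to cross each other completely (Lemma~\ref{lem:three}). This is
where the simplicity of the polygons enters. Finally, we take a maximal family
of gadgets without common sides. If it has $k$ members, then all but $8k$ of
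the $m+n$ sides can be assigned a missing crossing of their own, and the second
step supplies about $k^2/4$ further missing crossings. The loss is linear in
$k$ and the gain is quadratic, so the theorem follows.

Several ingredients come from earlier work. The disjointness graph is due to
\v{C}ern\'y et al.~\cite{czechs}. Gadgets, their axes, and the statement of
Lemma~\ref{lem:parity} are from \cite[Lemma~5 and Observation~6]{AKR}.
Lemma~\ref{lem:trap} is essentially the opening step of Bakaev's proof of the
eight-side lemma, which also uses the device of confining an endpoint to a
triangle inside a cone. The idea that gadgets force quadratically many missing
crossings is Ackerman's.

What is new is a shortcut in each step. In the first, we find the axis of the
gadget directly, whereas \cite{AKR,Bakaev} track the polygon through four
quadrants. In the second, we consider three gadgets instead of two. The
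statement for three is a consequence of the eight-side lemma, but it has a much
shorter direct proof, which does not sort gadgets into ``hooking types''. In
the third, the maximal family replaces Ackerman's transition graph and the
decomposition of its spanning tree into stars.

\section{Assumptions and Notation}

From now on, $m$ and $n$ are odd. The vertices and sides of $P$ are
\emph{blue}, and those of $Q$ are \emph{red}. Sides are closed segments. Two
sides of the same color can meet only in a common endpoint. A blue side and a
red side are either disjoint or cross at a point interior to both.

\paragraph{The Disjointness Graph.}
The nodes of the bipartite graph $\GD$ are the $m+n$ sides. A blue side and a
red side are adjacent if they are disjoint. We have to show that $\GD$ has at
least $m+n-C$ edges. A \emph{component} always means a connected component
of~$\GD$.

\paragraph{Geometric Notions.}
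The two sides incident to a vertex $w$ are its \emph{arms}. They span a convex
cone with apex $w$, whose interior we denote by $\Cone(w)$. A line that crosses
both arms meets $\Cone(w)$ exactly between the two crossings. This gives:

\begin{observation}\label{obs:cone}
A side that crosses both arms of $w$ has no endpoint in $\Cone(w)$. \qed
\end{observation}

\subsection{Gadgets and Their Axes}

A blue vertex $u$ and a red vertex $v$ form a \emph{gadget} if each of the two
half-planes bounded by the line $uv$ contains one arm of $u$ and one arm of
$v$, and these two arms cross; see Figure~\ref{fig:all}a. The line $uv$ is the
\emph{axis} of the gadget. A blue arm and a red arm in opposite half-planes are
disjoint. Thus the four arms are matched by two edges of $\GD$, the
\emph{bases} of the gadget. (The terms gadget and base follow~\cite{Ackerman}.
In~\cite{AKR}, gadgets are called associated pairs.)

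\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.05,
  bl/.style={blue,thick}, rd/.style={red,thick,dashed},
  every node/.style={font=\small}]
\begin{scope}
  \draw[dotted] (-0.4,0.9)--(2.5,0.9);
  \draw[bl] (1.5,1.55)--(0,0.9)--(1.5,0.25);
  \draw[rd] (0.5,1.55)--(2,0.9)--(0.5,0.25);
  \fill (0,0.9) circle (1.3pt) node[above] {$u$};
  \fill (2,0.9) circle (1.3pt) node[above] {$v$};
  \draw[dotted] (-0.4,-0.8)--(2.5,-0.8);
  \draw[bl] (2.2,-0.3)--(0,-0.8)--(2.2,-1.3);
  \draw[rd] (1.8,-0.1)--(1,-0.8)--(1.8,-1.5);
  \fill (0,-0.8) circle (1.3pt) node[above] {$u$};
  \fill (1,-0.8) circle (1.3pt);
  \node[fill=white,inner sep=1pt] at (1.35,-0.8) {$v$};
  \node at (1,-2) {(a)};
\end{scope}
\begin{scope}[xshift=6.2cm]
  \fill[black!10] (-2.4,0)--(0,1.2)--(0,-1.2)--cycle;
  \draw[dotted] (-2.8,0)--(1.3,0) node[right] {$d$};
  \draw[dotted] (0,-1.55)--(0,1.5) node[above] {$d'$};
  \draw[bl] (0.4,1.4)--(-2.4,0)--(0.4,-1.4);
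  \draw[bl] (-1,0.3)--(0,-0.7)--(1,0.3);
  \fill (-2.4,0) circle (1.3pt) node[above] {$u$};
  \fill (0,-0.7) circle (1.3pt) node[right] {$\,u'$};
  \fill (0,0) circle (1pt) node[above right] {$o$};
  \node at (-0.7,-2) {(b)};
\end{scope}
\begin{scope}[xshift=8.9cm]
  \fill[black!10] (3.2,0)--(2.4,0.48)--(2.4,-0.48)--cycle;
  \draw[dotted] (-0.4,0)--(3.6,0);
  \draw[bl] (2.2,1.32)--(0,0)--(2.2,-1.32);
  \draw[rd] (1,1.32)--(3.2,0)--(1,-1.32);
  \draw[bl] (2.4,-0.85)--(2.4,0.85);
  \draw[rd] (0.8,-0.85)--(0.8,0.85);
  \fill (0,0) circle (1.3pt) node[above] {$u$};
  \fill (3.2,0) circle (1.3pt) node[above] {$v$};
  \node at (2.22,0.2) {$p$};
  \node at (0.98,0.2) {$q$};
  \node at (2.6,0.6) {$x$};
  \node at (2.6,-0.62) {$y$};
  \node at (2.65,0) {$T$};
  \node at (1.6,-2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{Blue sides are solid, red sides are dashed, and axes are dotted.
(a)~Two examples of gadgets. (b)~The vertex $u$ traps an arm of $u'$ in the
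shaded triangle $\Delta(u,d')$. (c)~The sides $p$ and $q$ in the proof of
Lemma~\ref{lem:three}.}
\label{fig:all}
\end{figure}

\begin{lemma}\label{lem:parity}
A vertex whose arms lie in different components belongs to a gadget.
\end{lemma}

\begin{proof}
Let $u$ be such a vertex, say a blue one. Walk once around $Q$. As seen
from~$u$, each red side is traversed either clockwise or counterclockwise.
Since $n$ is odd, two consecutive sides are traversed in the same sense. If $v$
is their common vertex, they lie in opposite half-planes of the line $uv$. Each
of them crosses an arm of $u$, because the arms of $u$ have no common neighbor
in $\GD$, and the crossed arm must lie in the same half-plane. So $(u,v)$ is a
gadget.
\end{proof}

\section{The Structure Lemma about Triples of Gadgets}

Two gadgets are \emph{independent} if they have no common arm and no edge of
$\GD$ joins an arm of one to an arm of the other. In that case every blue arm
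of either gadget crosses both red arms of the other.

Let $g$ and $g'$ be independent gadgets, let $w$ be a vertex of $g$, and let
$d'$ be the axis of~$g'$. Each arm of $w$ crosses two arms of $g'$ that lie in
opposite half-planes of $d'$, so it crosses $d'$ in between. Hence the part of
$\Cone(w)$ in the closed half-plane of $d'$ containing $w$ is a triangle, which
we denote by $\Delta(w,d')$. We say that $w$ \emph{traps} an arm of $g'$ if
this arm has the color of $w$ and is contained in $\Delta(w,d')$.

\begin{lemma}\label{lem:trap}
If $(u,v)$ and $(u',v')$ are independent gadgets, then one of $u,u'$ traps an
arm of the other. The same holds for $v,v'$.
\end{lemma}

\begin{proof}
Let $d$ and $d'$ be the two axes; see Figure~\ref{fig:all}b. The interval
$I=\Cone(u)\cap d'$ has its endpoints on the two arms of $u$, and thus in
opposite half-planes of $d$. So $d$ and $d'$ meet in a point $o\in I$. By
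symmetry, $o$ also lies in $I'=\Cone(u')\cap d$.

Suppose that $u'\notin I$ and $u\notin I'$. Then $I$ has an endpoint between
$o$ and $u'$, which means that an arm of $u$ runs from $u$ to the opposite edge
of the triangle $ouu'$. Likewise, an arm of $u'$ runs from $u'$ to the edge
opposite $u'$. These two arms cross, although $P$ is simple.

We may therefore assume that $u'\in I$. As $d'$ separates the arms of $u'$, one
of them enters $\Delta(u,d')$. It cannot return to $d'$, and it cannot reach
the other two edges of this triangle because $P$ is simple. So $u$ traps it.
The argument for $v,v'$ is the same.
\end{proof}

\begin{lemma}\label{lem:three}
No three gadgets are pairwise independent.
\end{lemma}

\begin{proof}
Suppose that three such gadgets exist. By Lemma~\ref{lem:trap}, at most one of
their three blue vertices fails to trap an arm of the other two gadgets, and
the same is true of their red vertices. So for one of the gadgets, say $(u,v)$,
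the vertex $u$ traps a blue arm $p$ and the vertex $v$ traps a red arm $q$; see
Figure~\ref{fig:all}c. In particular,
\[
  p\subset\Cone(u) \qquad\text{and}\qquad q\subset\Cone(v).
\]
By independence, $q$ crosses both arms of $u$, and $p$ crosses both arms of
$v$. Between the latter two crossings, $p$ meets the axis $uv$ in a point of
$\Cone(u)\cap\Cone(v)$. The two cones thus meet the axis in overlapping rays
that start at $u$ and at $v$, and one of these rays contains the starting point
of the other. Exchanging the colors if necessary, we assume that
$v\in\Cone(u)$.

Let $x$ and $y$ be the points where $p$ crosses the arms of $v$, and let $T$ be
the closed triangle $vxy$. Its corners lie in $\Cone(u)$, so
$T\subset\Cone(u)$. By Observation~\ref{obs:cone}, no endpoint of $q$ lies
in~$T$. The set $\Cone(v)\setminus T$ is convex, being the part of $\Cone(v)$
strictly beyond the line through~$p$. Therefore
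\begin{equation}\label{eq:beyond}
  q\subset\Cone(v)\setminus T,
\end{equation}
and $q$ does not cross $p$.

By independence, $p$ and $q$ must then be arms of the same gadget. Being
disjoint, they lie in opposite half-planes of its axis $d'$. Since $v$ traps
$q$, it lies in the half-plane of~$q$. So $d'$ separates $v$ from $x$ and $y$,
and we get $q\subset\Delta(v,d')\subset T$, contrary to~\eqref{eq:beyond}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Counting the Missing Crossings}

We use Mantel's theorem~\cite{Mantel}: a triangle-free graph on $k$ nodes has
at most $k^2/4$ edges.

\begin{lemma}\label{lem:count}
Let $S$ be the set of the $4k$ arms of $k$ gadgets, no two of which have a
common arm. Let $r$ be the number of components disjoint from $S$. Then $\GD$
has at least $m+n-r-k(10-k)/4$ edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three} and Mantel's theorem, at most $k^2/4$ pairs of these
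gadgets are independent. Every other pair is joined by an edge of $\GD$.
Together with the bases, this gives at least $2k+\binom k2-k^2/4$ edges with
both ends in $S$.

Extend $S$ to a set $R$ by adding one node from each of the $r$ components that
it misses. For every node outside $R$, take the first edge of a shortest path
from that node to $R$. These $m+n-4k-r$ edges are distinct, and none has both
ends in $S$. Adding the two counts proves the lemma.
\end{proof}

\subsection{Choosing the Gadgets}\label{sec:choose}

If $\GD$ is connected, it has at least $m+n-1$ edges and we are done. So assume
that it is not. Then \emph{every component $U$ contains a base of some gadget}.
Indeed, $U$ does not consist of all $m+n$ sides, nor of exactly the sides of
one polygon, as these span no edge. Hence some vertex has exactly one arm in
$U$. This vertex belongs to a gadget by Lemma~\ref{lem:parity}, and the base
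containing that arm lies in $U$.

Take a maximal family of gadgets no two of which have a common arm, and define
$k$, $S$, and $r$ as in Lemma~\ref{lem:count}. A component $U$ disjoint from
$S$ contains a blue arm and a red arm of some gadget. By maximality, another
arm of this gadget lies in $S$. So $U$ contains a side that is not in $S$ but
is consecutive, along its polygon, to a side in $S$. Since $S$ consists of $2k$
pairs of consecutive sides, there are at most $4k$ such sides. Thus $r\le4k$,
and by Lemma~\ref{lem:count} the number of edges of $\GD$ is at least
\[
  m+n-\frac{k(26-k)}4 \;\ge\; m+n-\frac{169}4 \;>\; m+n-43 .
\]
Theorem~\ref{thm:main} follows, with $C=42$. \qed

\section{A Smaller Constant}\label{sec:eleven}

A more careful choice of the gadgets achieves $r\le k$. It borrows a splitting
into two matchings from \cite[Section~3]{Ackerman}.

Let $\GD$ be disconnected, and let $F$ be a minimal family of gadgets whose
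arms meet every component. Such a family exists by Section~\ref{sec:choose}.
Each member of $F$ has a base in a component that no other member meets, so it
has a blue arm and a red arm of its own. Consequently, no two members have a
common vertex, and each side is an arm of at most two members. Each member thus
shares a blue arm with at most one other member, and a red arm with at most one
other member. The graph on $F$ that records common arms is therefore a union of
two matchings, and hence bipartite. So a largest subfamily without common arms
has $k\ge|F|/2$ members. Let $S$ be the set of their arms. Each of the at most
$k$ remaining members has an arm in $S$, so at most one of its two bases lies
in a component disjoint from $S$. This shows that $r\le k$, and
Lemma~\ref{lem:count} gives at least
\[
  m+n-\frac{k(14-k)}4 \;\ge\; m+n-\frac{49}4
\]
edges. Two closed polygons cross an even number of times and $mn$ is odd, so
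the number of edges of $\GD$ is odd. As $m+n$ is even, there are at least
$m+n-11$ edges, and Theorem~\ref{thm:main} holds with $C=11$.

\begin{thebibliography}{9}

\bibitem{Ackerman}
E.~Ackerman.
Intersections of odd polygons revisited.
arXiv:2611.24343, 2026.

\bibitem{AKR}
E.~Ackerman, B.~Keszegh, and G.~Rote.
An almost optimal bound on the number of intersections of two simple polygons.
arXiv:2002.05680, 2020. Journal version:
\emph{Discrete Comput. Geom.}, 68(4):1049--1077, 2022.

\bibitem{Bakaev}
E.~Bakaev.
The maximum number of intersections of two pseudolinear polygons.
arXiv:2611.37919, 2026.

\bibitem{czechs}
J.~\v{C}ern\'y, J.~K\'ara, D.~Kr\'al', P.~Podbrdsk\'y, M.~Sot\'akov\'a, and
R.~\v{S}\'amal.
On the number of intersections of two polygons.
\emph{Comment. Math. Univ. Carolin.}, 44(2):217--228, 2003.

\bibitem{DMS}
M.~B. Dillencourt, D.~M. Mount, and A.~Saalfeld.
On the maximum number of intersections of two polyhedra in 2 and 3 dimensions.
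In \emph{Proc. 5th Canadian Conference on Computational Geometry},
pages 49--54, 1993.

\bibitem{Mantel}
W.~Mantel.
Problem 28.
\emph{Wiskundige Opgaven}, 10:60--61, 1907.

\bibitem{Seo}
J.~Y. Seo.
Computer-assisted proof of the bound $mn-(m+n)+3$, 2026.
Cited as described in \cite{Ackerman} and~\cite{Bakaev}.

\end{thebibliography}

\end{document}
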